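\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\Sealing}{\mathsf{Sealing}}
\newcommand{\rest}{{\restriction}}
\newcommand{\kbar}{\bar\kappa}

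\begin{document}

\title[The derived model representation of $\Gamma^\infty$]{A short proof of the
derived model representation of the universally Baire sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume that there is a proper class of Woodin cardinals, and write
$\Gamma^\infty$ for the collection of universally Baire sets. M\"uller and
Sargsyan showed that once the powerset of a supercompact cardinal has been made
countable, $L(\Gamma^\infty,\bR)$ is a derived model of an elementary image of
$V$. We give a short proof. The image is the transitive collapse of a union of
Skolem hulls inside one supercompactness ultrapower. The construction uses no
iteration trees, flipping functions or generic ultrapowers, and the only deep
result it quotes is that universally Baire sets are homogeneously Suslin.
Woodin's Sealing Theorem follows.

As in the original proof, the image is found after making $\Gamma^\infty$
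countable. We show that collapsing the continuum suffices exactly when
$|\Gamma^\infty|=2^\omega$.
\end{abstract}

\maketitle

\section{Introduction}

Why does collapsing a supercompact cardinal freeze the theory of the universally
Baire sets? The phenomenon in question is the following one. Here
$\Gamma^\infty_W$ and $\bR_W$ are the universally Baire sets and the reals of a
model $W$.

\begin{definition}[Woodin]\label{def:sealing}
$\Sealing$ says that for all set generic extensions $V\subseteq W\subseteq W'$,
\begin{enumerate}
\item $L(\Gamma^\infty_W,\bR_W)$ satisfies $\AD^+$, and all of its sets of reals
are in $\Gamma^\infty_W$, and
\item there is an elementary embedding of $L(\Gamma^\infty_W,\bR_W)$ into
$L(\Gamma^\infty_{W'},\bR_{W'})$ sending each $A\in\Gamma^\infty_W$ to its
canonical extension $A_{W'}$.
\end{enumerate}
\end{definition}

\begin{theorem}[Woodin, see {\cite[Section 3.4]{La04}} and
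{\cite[Theorem 1.9]{MS}}]\label{thm:sealing}
If $\kappa$ is supercompact and there is a proper class of Woodin cardinals, then
$\Col(\omega,2^\kappa)$ forces $\Sealing$.
\end{theorem}

M\"uller and Sargsyan \cite{MS}, building on work of Sargsyan and Trang
\cite{ST21}, answered the question by showing that after the collapse
$L(\Gamma^\infty,\bR)$ is a derived model. This representation is the main
theorem of \cite{MS} and underlies the generic absoluteness results there. Our
aim is to prove it by elementary means.

\subsection{Main results}
We prove the representation in the following form.

\begin{theorem}\label{thm:main}
Assume that $\kappa$ is supercompact and that there is a proper class of Woodin
cardinals. Let $W=V[g*h]$, where $g\subseteq\Col(\omega,2^\kappa)$ is $V$-generic
and $h$ is $V[g]$-generic. Let $k$ be any $W$-generic such that
$\Gamma^\infty_W$ is countable in $W[k]$. Then in $W[k]$ there are an elementary
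embedding $j\colon V\to M$, with $M$ transitive and $j(\kappa)=\omega_1^W$, and
an $M$-generic $G\subseteq\Col(\omega,{<}\omega_1^W)$ such that
\[ (\bR^*)^{M[G]}=\bR_W\quad\text{and}\quad(\Hom^*)^{M[G]}=\Gamma^\infty_W. \]
Hence $L(\Gamma^\infty_W,\bR_W)=L(\Hom^*,\bR^*)^{M[G]}$. Moreover, $j$ comes from
an $\omega$-sequence of ultrapowers by extenders whose critical points are
$\kappa$ and its images.
\end{theorem}

The hypothesis on $k$ needs a comment. The construction in \cite{MS} uses
$k\subseteq\Col(\omega,|\Gamma^\infty_W|)$ (see \cite[Theorem 6.5]{MS}), and this
is covered by Theorem \ref{thm:main}. The statement in the introduction of that
paper, \cite[Theorem 1.10]{MS}, has $k\subseteq\Col(\omega,2^\omega)$ instead. We
show in Proposition \ref{prop:size} that for such a $k$ the conclusion holds if
and only if $W\models|\Gamma^\infty|=2^\omega$. So Theorem \ref{thm:main} gives
that version in every case in which it is true. We verify the cardinal equality
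for several classes of $h$, including all proper forcings. We do not prove it for
arbitrary $h$, and we have not found a proof of it in \cite{MS}.

\subsection{Earlier work and the idea of the proof}
The proof in \cite[Sections 2--6]{MS} builds a chain of countable models. Reals
are made generic by Neeman's genericity iterations \cite{Ne10}, and the iterates
are realized by the Martin--Steel iterability theorem \cite{MaSt94}, adapted to a
ground of the universe. Homogeneity systems are moved between the models using
Steel's flipping functions \cite{St07} and specially chosen extenders.

We keep the plan of a chain of models. We also keep one key observation,
\cite[Theorem 4.10]{MS}: if $i$ is a supercompactness embedding and a hull
contains $i''V_{\kappa+1}$, then adding points of $\rng(i)$ to the hull adds
nothing below $i(\kappa)$. This is Lemma \ref{lem:full} below. Pointwise images
of measures under $i$ already appear in Woodin's proof of Theorem
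\ref{thm:sealing}. The rest of the machinery is replaced as follows.

First, we represent a universally Baire set by a complementing pair of trees
\emph{in the ground model} together with a countable set of indices (Lemma
\ref{lem:support}). Such a pair can be pushed along any elementary embedding for
trivial reasons, so no flipping functions are needed. Second, one application of
a fine measure copies the countably many indices below $i(\kappa)$, so no special
extenders are needed. Third, any real can be made generic over an end-extension
of a given hull by a direct argument (Lemma \ref{lem:generic}). That argument
combines the antichain catching of Foreman, Magidor and Shelah \cite{FMS88}, in
the form used for Woodin's countable stationary tower \cite{La04}, with the
familiar coding by order types from Woodin's $\psi_{AC}$ \cite{Wo99}.

Section \ref{sec:prelim} collects the facts we quote. Sections
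\ref{sec:support} and \ref{sec:hulls} contain two general lemmas, and Sections
\ref{sec:step} and \ref{sec:rep} prove Theorem \ref{thm:main}. Section
\ref{sec:sealing} derives Theorem \ref{thm:sealing}, and Section \ref{sec:size}
treats the size of the collapse. No result of \cite{MS} is assumed. We do not
revisit its further applications.

\section{Preliminaries and notation}\label{sec:prelim}

We write $\bR=\omega^\omega$, and $M_\alpha=V_\alpha^M$ for a transitive model
$M$. An extension is \emph{${<}\gamma$-generic} if it is obtained by a poset of
size less than $\gamma$.

A pair $(T,U)$ of trees on $\nu\times\zeta$, for some ordinal $\zeta$, is
\emph{${<}\gamma$-complementing on $\nu$} if $p[T]$ and $p[U]$ partition
$\nu^\omega$ in every ${<}\gamma$-generic extension. The set
$p[T]\subseteq\nu^\omega$ is then called \emph{${<}\gamma$-uB}. Thus
$\Gamma^\infty$ consists of the sets of reals that are ${<}\gamma$-uB for all
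$\gamma$. For $e\colon\omega^{<\omega}\to\nu$ and $x\in\bR$, put
\[ e_x=(e(x\rest n)\mid n<\omega)\in\nu^\omega. \]
The statements $y\in p[T]$ and $p[T]\cap p[U]=\emptyset$ are absolute between
transitive models of set theory. We use this through the following lemma.

\begin{lemma}\label{lem:trees}\leavevmode
\begin{enumerate}
\item\label{it:unique} If $(T,U)$ and $(T',U')$ are ${<}\gamma$-complementing and
$p[T]=p[T']$, then $p[T]=p[T']$ in every ${<}\gamma$-generic extension.
\item\label{it:pull} A ${<}\gamma$-complementing pair on $\nu$ pulls back to a
${<}\gamma$-complementing pair under any map $x\mapsto e_x$, and under any map
$y\mapsto\varphi\circ y$ with $\varphi\colon\xi\to\nu$.
\item\label{it:push} Let $\pi\colon M\to N$ be an elementary embedding of
transitive models, and let $T,U\in M$ have disjoint projections. If
$y\in p[T]\cup p[U]$, where $y$ need not be in $M$, then
\[ y\in p[T]\iff\pi\circ y\in p[\pi(T)]. \]
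\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{it:unique}, the sets $p[T]\cap p[U']$ and $p[T']\cap p[U]$ remain
empty. For \eqref{it:pull}, substitute the map into the first coordinate of both
trees. For \eqref{it:push}, $\pi$ sends branches of $T$ and $U$ over $y$ to
branches of $\pi(T)$ and $\pi(U)$ over $\pi\circ y$, and these two trees have
disjoint projections.
\end{proof}

A \emph{tower} is a sequence $(m_n\mid n<\omega)$ of countably complete
ultrafilters on $Z^{<\omega}$ such that $m_n$ concentrates on $Z^n$ and is the
projection of $m_{n+1}$. It is \emph{well-founded} if the direct limit of its
ultrapowers is well-founded. Equivalently, every sequence of sets $C_n\in m_n$
has a \emph{thread}, that is, an $f\in Z^\omega$ with $f\rest n\in C_n$ for all
$n$.

\begin{theorem}[Martin--Steel, Woodin, see \cite{St09}]\label{thm:msw}
Assume that there is a proper class of Woodin cardinals. For every
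$A\in\Gamma^\infty$ and every $\gamma$ there are an ordinal $Z$ and
$\gamma$-complete ultrafilters $\mu_s$ on $Z^{<\omega}$, for
$s\in\omega^{<\omega}$, such that $x\in A$ if and only if
$(\mu_{x\rest n}\mid n<\omega)$ is a well-founded tower.
\end{theorem}

Let $\eta$ be a limit of Woodin cardinals and let
$G\subseteq\Col(\omega,{<}\eta)$ be generic. Then
$\bR^*=\bigcup_{\alpha<\eta}\bR_{V[G\rest\alpha]}$, and $\Hom^*$ consists of the
sets $A^*=p[T]\cap\bR^*$, where $(T,U)$ witnesses that $A\subseteq\bR$ is
${<}\eta$-uB in some $V[G\rest\alpha]$. This is the definition in \cite{St07}; it
agrees with the one by homogeneity systems \cite{St09}. The \emph{derived model}
is $L(\Hom^*,\bR^*)$. The next theorem is needed only in Sections
\ref{sec:sealing} and \ref{sec:size}.

\begin{theorem}[Woodin, see {\cite[Theorems 7.1 and 9.3]{St09}}]\label{thm:dmt}
The derived model has $\bR^*$ as its set of reals and satisfies $\AD^+$. If
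$\eta$ is also a limit of ${<}\eta$-strong cardinals, then all of its sets of
reals are in $\Hom^*$.
\end{theorem}

We also use the following textbook facts \cite{Je03,Ka03,La04}.
\begin{itemize}
\item (L\'evy--Solovay) Let $\gamma$ be inaccessible. A ${<}\gamma$-generic
extension preserves supercompact and Woodin cardinals $\geq\gamma$. Its
$\gamma$-complete ultrafilters on a set in $V$ are exactly those generated by
$\gamma$-complete ultrafilters in $V$, and the corresponding ultrapower maps
agree on the ordinals.
\item (Absorption) If $\beta$ is an infinite cardinal, $|\bQ|\leq\beta$ and
$\alpha<\beta$, then $\bQ\times\Col(\omega,\beta)$ and
$\Col(\omega,[\alpha,\beta])$ are forcing equivalent.
\item A supercompact $\eta$ is a limit of Woodin cardinals, of ${<}\eta$-strong
cardinals, and of cardinals $\delta$ that are $2^\delta$-supercompact. Every
${<}\eta$-uB set of reals is in $\Gamma^\infty$, as one sees by applying
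supercompactness embeddings to the trees.
\end{itemize}

\section{Representing universally Baire sets in the ground model}
\label{sec:support}

The trees in the next lemma are the homogeneous tree for well-founded towers (see
\cite[Lemma 2.1]{St07}) and its Martin--Solovay tree. We include the construction
for completeness.

\begin{lemma}\label{lem:support}
Assume that there is a proper class of Woodin cardinals. Let $\nu$ be an infinite
cardinal, let $H$ be generic for a poset of size at most $\nu$, and let
$A\in\Gamma^\infty_{V[H]}$. For every $\gamma$ there are a
${<}\gamma$-complementing pair $(T,U)\in V$ on $\nu$ and a map
$e\colon\omega^{<\omega}\to\nu$ in $V[H]$ such that
$A=\{x\in\bR_{V[H]}\mid e_x\in p[T]\}$.
\end{lemma}

\begin{proof}
We may assume that $\gamma>\nu$ is inaccessible. Take $Z$ and $(\mu_s)$ for $A$
from Theorem \ref{thm:msw} in $V[H]$. Each $\mu_s$ is generated by an ultrafilter
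in $V$. Listing the values that conditions can force for these ultrafilters, we
obtain a family $(m_\xi\mid\xi<\nu)\in V$ of $\gamma$-complete ultrafilters and a
map $e$ such that $m_{e(s)}$ generates $\mu_s$. Call $y\in\nu^\omega$ \emph{good}
if $(m_{y(n)}\mid n<\omega)$ generates a well-founded tower. It suffices to find
$T,U\in V$ that project to the good sequences and to their complement in every
${<}\gamma$-generic extension.

Work in $V$. For each $y$ that gives an ill-founded tower, fix sets
$C^y_n\in m_{y(n)}$ with no thread. Let $C_\xi$ be the intersection of
$Z^{<\omega}$ with all the $C^y_n$ such that $y(n)=\xi$. Since
$\nu^\omega<\gamma$, we have $C_\xi\in m_\xi$. Let $T$ be the tree of attempts to
build $y$ and $f$ such that $(m_{y(n)})$ is a tower and $f$ threads $(C_{y(n)})$.
Let $U$ be the tree of attempts to build $y$ and ordinals $\beta_n$, below a
sufficiently large bound, such that whenever $m_{y(0)},\dots,m_{y(n+1)}$ is a
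finite tower, $\beta_{n+1}$ is less than the image of $\beta_n$ in
$\Ult(V,m_{y(n+1)})$.

In every ${<}\gamma$-generic extension, $p[U]$ is the set of sequences that are
not good, and every good sequence is in $p[T]$. In $V$, all members of $p[T]$ are
good, by the choice of the $C_\xi$. So $p[T]\cap p[U]$ is empty in $V$, and hence
in every extension.
\end{proof}

\section{Making reals generic}\label{sec:hulls}

In this section $\theta$ is inaccessible and a \emph{hull} is a countable
$X\prec V_\theta$. If $z$ belongs to an element of $X$, put
\[ X(z)=\{f(z)\mid f\in X\text{ is a function and }z\in\dom(f)\}. \]
By the Tarski--Vaught test, $X(z)$ is a hull containing $X\cup\{z\}$. Likewise,
if $w\neq\emptyset$ is a countable subset of an element of $X$ and is closed
under ordered pairs, then $X\langle w\rangle=\bigcup_{z\in w}X(z)$ is a hull
containing $X\cup w$. The first lemma is standard.

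\begin{lemma}\label{lem:measure}
Let $X$ be a hull, let $\gamma\in X$ be inaccessible, let $\mu\in X$ be a
$\gamma$-complete ultrafilter, and let $z\in\bigcap(\mu\cap X)$. Then
$X(z)\cap V_\beta=X\cap V_\beta$ for every $\beta\in X\cap\gamma$.
\end{lemma}

\begin{proof}
Suppose $f\in X$ and $f(z)\in V_\beta$. The set of $u\in\bigcup\mu$ with
$f(u)\in V_\beta$ is in $X$ and contains $z$, so it is in $\mu$. By completeness
and elementarity, $f$ has a constant value $c\in X$ on a set in $\mu\cap X$.
Hence $f(z)=c$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $X$ be a hull, let $\eta\in X$ be supercompact, let $\alpha\in X\cap\eta$,
and let $x\in2^\omega$. There is a hull $X'\supseteq X$ with
$X'\cap V_\alpha=X\cap V_\alpha$ such that $x$ lies in a generic extension of the
transitive collapse of $X'\cap V_\eta$.
\end{lemma}

\begin{proof}
Fix in $X$ an increasing sequence $(\tau_n\mid n<\omega)$ of measurable cardinals
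above $\alpha$ with supremum $\tau<\eta$, a $2^\delta$-supercompact
$\delta\in(\tau,\eta)$, and a stationary, co-stationary $C\subseteq\omega_1$.

We first code $x$ into the hull. Given a hull $Y\supseteq X$, apply Lemma
\ref{lem:measure} repeatedly with a normal measure on $\tau_n$, taking unions at
limits. This gives a continuous $\omega_1$-chain of hulls. Along the chain the
intersections with $V_\alpha$ and with $V_{\tau_m}$, for $m<n$, do not change,
while the intersections with $\tau_n$ properly end-extend one another. The order
types of the latter form a club in $\omega_1$, so we can stop inside or outside
$C$ as we please. Doing this for $n=0,1,\dots$ and taking the union, we get a
hull $X_0\supseteq X$ with $X_0\cap V_\alpha=X\cap V_\alpha$ and
\begin{equation}\label{eq:code}
x(n)=1\iff\otp(X_0\cap\tau_n)\in C.
\end{equation}

Let $\bQ$ consist of the stationary sets $S\subseteq\wp_{\omega_1}(V_{\beta_S})$
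with $\tau\leq\beta_S<\delta$. Put $S'\leq S$ if $\beta_{S'}\geq\beta_S$ and
$u\cap V_{\beta_S}\in S$ for all $u\in S'$. Say that a set $w$ \emph{meets} $S$
if $S\in w$ and $w\cap V_{\beta_S}\in S$.

\begin{claim*}
If $Y\supseteq X$ is a hull, $D\in Y$ is dense in $\bQ$ and
$\beta\in Y\cap\delta$, then some hull $Y'\supseteq Y$ with
$Y'\cap V_\beta=Y\cap V_\beta$ meets a member of $D$.
\end{claim*}

\begin{proof}
Call a countable $u\subseteq V_{\delta+1}$ \emph{good} if there is a countable
$w\subseteq V_\delta$ such that $w\cap V_\beta=u\cap V_\beta$, $w$ meets a member
of $D$, and $w$ is closed under ordered pairs and under every
$f\colon V_\delta\to V_\delta$ in $u$.

Suppose that the set $S$ of countable $u\subseteq V_{\delta+1}$ that are not good
is stationary. Let $\ell\colon V\to K$ witness that $\delta$ is
$2^\delta$-supercompact. Then $S\in\ell(\bQ)$, so there is $S'\leq S$ in
$\ell(D)$. In $K$, take a countable elementary substructure $Z$ of a large rank
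initial segment such that $Z$ contains $\ell(\delta)$ and
$\ell\rest V_{\delta+1}$, and $Z$ meets $S'$. Then $u=Z\cap V_{\delta+1}$ is in
$S$, and $\ell(u)=\ell''u\subseteq Z$. Also
$\ell(u)\cap V_\beta=u\cap V_\beta=Z\cap V_\beta$. Hence $Z\cap K_{\ell(\delta)}$
witnesses in $K$ that $\ell(u)$ is good for $\ell(D)$. This contradicts
$\ell(u)\in\ell(S)$.

So the good sets contain a club, which can be chosen in $Y$. Therefore
$u=Y\cap V_{\delta+1}$ is good. Let $w$ witness this and put
$Y'=Y\langle w\rangle$. Every element of $Y'\cap V_\delta$ has the form $f(z)$
with $z\in w$ and $f\colon V_\delta\to V_\delta$ in $u$. So $Y'\cap V_\delta=w$,
and $Y'$ is as required.
\end{proof}

Starting from $X_0$, apply the claim $\omega$ times. At each step take $\beta$
above $\tau$ and above $\beta_S$ for the conditions $S$ obtained at earlier
steps. By bookkeeping, we can arrange that the union $X'$ meets a member of every
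dense $D\in X'$. We have $X'\cap V_\tau=X_0\cap V_\tau$.

Let $F$ be the set of conditions that $X'$ meets. It is upward closed in
$\bQ\cap X'$. Note that a subset of $\wp_{\omega_1}(V_\beta)$ that belongs to
$X'$ and contains $X'\cap V_\beta$ is stationary. So if $S,S'\in F$ and
$\beta_S\leq\beta_{S'}$, then $\{u\in S'\mid u\cap V_{\beta_S}\in S\}$ is a
common extension of $S$ and $S'$ in $F$. Thus $F$ collapses to a generic filter
over the collapse of $X'\cap V_\eta$. By \eqref{eq:code} and the same remark,
\[ x(n)=1\iff
\{u\in\wp_{\omega_1}(V_\tau)\mid\otp(u\cap\tau_n)\in C\}\in F. \]
The sequence of these sets is in $X'\cap V_\eta$, so $x$ lies in the generic
extension.
\end{proof}

\section{One step of the construction}\label{sec:step}

Let $\kappa$ and $W$ be as in Theorem \ref{thm:main}. Write $W=V[H]$, where $H$
is generic for a poset $\bP$ whose domain is a subset of a cardinal $\nu>\kappa$.
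The set $V_{\kappa+1}$ is countable in $W$. Choose a cardinal $\lambda>\nu$ such
that in $W$ every ${<}\lambda$-uB set of reals is universally Baire. Let
$i\colon V\to N$ be a $\lambda$-supercompactness ultrapower embedding with
critical point $\kappa$, and put $\eta=i(\kappa)>\lambda$.

The cardinal $\eta$ is supercompact in $N[H]$, and $N[H]$ is closed under
$\lambda$-sequences in $W$. So $N[H]$ and $W$ have the same reals, and this
persists in their extensions by a common ${<}\lambda$-generic. Consequently,
\begin{equation}\label{eq:ub}
\text{every set of reals that is ${<}\eta$-uB in $N[H]$ belongs to
$\Gamma^\infty_W$.}
\end{equation}

Fix an inaccessible $\rho>\nu$ and put $\theta=i(\rho)$. From now on, a
\emph{hull} is a countable $X\prec N_\theta[H]$ in $W$ with
$\{\bP,H\}\cup i''V_{\kappa+1}\subseteq X$. Hulls belong to $N[H]$, and we apply
Section \ref{sec:hulls} in that model. Note that every hull contains
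$N_\eta=i(V_\kappa)$.

\begin{definition}
A \emph{base} is a set of the form $a=X\cap N_\eta$ with $X$ a hull. We write
$\bar a$ for its transitive collapse and put
\[ \cH(a)=\{i(f)(s)\mid s\in a,\ f\in V\text{ is a function on }V_\kappa\}. \]
A base $b$ \emph{end-extends} $a$ if $a\subsetneq b$ and
$b\cap N_\beta=a\cap N_\beta$ for all $\beta\in a\cap\eta$.
\end{definition}

\begin{lemma}\label{lem:full}
Let $a$ be a base. Then $\rng(i)\subseteq\cH(a)\prec N$ and
$\cH(a)\cap N_\eta=a$. Moreover, for every $c\subseteq V_\rho$ that is countable
in $W$, there is a hull $X$ with $X\cap N_\eta=a$ and $i''c\subseteq X$.
\end{lemma}

\begin{proof}
Constant functions give $\rng(i)\subseteq\cH(a)$, and the identity gives
$a\subseteq\cH(a)$. Since $a$ is closed under pairs, $\cH(a)\prec N$ by the
Tarski--Vaught test. If $i(f)(s)\in N_\eta$, we may take
$f\colon V_\kappa\to V_\kappa$. Then $f\in V_{\kappa+1}$, so $i(f)$ is in every
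hull, and $i(f)(s)\in a$.

Let $Z=\cH(a)\cap N_\theta\prec N_\theta$. Every dense subset of $\bP$ in $Z$
belongs to $a$. It therefore meets $H\cap a$, because $a$ comes from a hull
containing $H$. So $H$ is generic over $Z$, which gives $Z[H]\prec N_\theta[H]$
and $Z[H]\cap N_\eta=Z\cap N_\eta=a$. Let $X$ be any countable elementary
substructure of $Z[H]$ that contains $a\cup\{H\}\cup i''(c\cup V_{\kappa+1})$.
\end{proof}

If $B$ is ${<}\eta$-uB in $N$, let $B_H$ be the projection in $N[H]$ of the first
tree of a witnessing pair. By Lemma \ref{lem:trees}\eqref{it:unique}, this does
not depend on the pair.

\begin{definition}
A base $b$ \emph{catches} $A\subseteq\bR_W$ if there are an ordinal $\xi\in b$, a
set $B\in b$ that is a ${<}\eta$-uB subset of $\xi^\omega$ in $N$, and a map
$e\colon\omega^{<\omega}\to b\cap\xi$ in $W$, such that
$A=\{x\in\bR_W\mid e_x\in B_H\}$.
\end{definition}

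\begin{lemma}\label{lem:step}
Let $a$ be a base, $A\in\Gamma^\infty_W$ and $r\in2^\omega\cap W$. There is a
base $b$ end-extending $a$ such that $b$ catches $A$ and $r\in\bar b[F]$ for some
$\bar b$-generic $F\in W$.
\end{lemma}

\begin{proof}
Take $(T,U)$ and $e$ for $A$ from Lemma \ref{lem:support} with $\gamma>\nu$, and
let $B_0=p[T]^V$. The pair $(i(T),i(U))$ is ${<}\eta$-complementing in $N$. By
Lemma \ref{lem:trees}\eqref{it:push}, for all $x\in\bR_W$,
\begin{equation}\label{eq:A}
x\in A\iff i\circ e_x\in p[i(T)].
\end{equation}
Let $\mu\in V$ be a fine $\kappa$-complete ultrafilter on $\wp_\kappa(\nu)$. By
Lemma \ref{lem:full}, there is a hull $X$ with $X\cap N_\eta=a$ that contains
$i(B_0)$, $i(\mu)$ and all values of $i\circ e$. Let $\mu^+\in X$ be the
$\eta$-complete ultrafilter that $i(\mu)$ generates in $N[H]$, and pick
$z\in\bigcap(\mu^+\cap X)$. Then $z\in N$. By fineness and completeness, $z$
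includes $X\cap i(\nu)$ and every $\beta\in X\cap\eta$ is a subset of $z$.

Let $\varphi\colon\xi\to z$ be the increasing enumeration. Then $\xi<\eta$, and
$\xi$ is above every ordinal in $a$. Put
\[ B=\{y\in\xi^\omega\mid\varphi\circ y\in i(B_0)\}
\quad\text{and}\quad e'=\varphi^{-1}\circ i\circ e. \]
The objects $\xi$, $B$ and all values of $e'$ lie in $X(z)\cap N_\eta$. The
pullback of $(i(T),i(U))$ along $\varphi$ witnesses that $B$ is ${<}\eta$-uB in
$N$. So \eqref{eq:A} says that $A=\{x\mid e'_x\in B_H\}$.

Now apply Lemma \ref{lem:generic} to $X(z)$, $\eta$, $\xi$ and $r$. Let $X'$ be
the resulting hull and put $b=X'\cap N_\eta$. Then $b$ catches $A$, and
$\xi\in b\setminus a$. For $\beta\in a\cap\eta$, Lemma \ref{lem:measure} gives
$b\cap N_\beta=X(z)\cap N_\beta=a\cap N_\beta$. Finally, by elementarity, the
collapse of $X'\cap N_\eta[H]$ is a generic extension of $\bar b$ by the collapse
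of $H$, and $r$ lies in a further generic extension. Both generics are in $W$.
\end{proof}

\section{The derived model representation}\label{sec:rep}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work in $W[k]$. Enumerate $\Gamma^\infty_W$ as $(A_n\mid n<\omega)$. Singletons
are universally Baire, so we can also enumerate $2^\omega\cap W$ as
$(r_n\mid n<\omega)$. Let $a_0$ be any base, and obtain $a_{n+1}$ by applying
Lemma \ref{lem:step} to $a_n$, $A_n$ and $r_n$. Let
\[ \sigma\colon M\to\bigcup_{n<\omega}\cH(a_n)\prec N \]
be the inverse of the transitive collapse. Put $j=\sigma^{-1}\circ i$ and
$\kbar=j(\kappa)$, so that $\sigma(\kbar)=\eta$.

Let $\kappa_n=\otp(a_n\cap\eta)$. By Lemma \ref{lem:full}, $M_{\kbar}$ is the
collapse of $\bigcup_na_n$. Since the bases end-extend one another,
$M_{\kappa_n}=\bar a_n$ and $\kbar=\sup_n\kappa_n$. Every element of $\HC^W$ is
coded by some $r_n$, so we have the following.
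\begin{enumerate}
\item[(a)] For $\alpha<\kbar$, both $M_\alpha$ and $\sigma\rest M_\alpha$ belong
to $W$ and are countable there.
\item[(b)] Every element of $\HC^W$ lies in $M[F]$ for some $F\in W$ that is
$M$-generic for a poset in $M_{\kbar}$.
\end{enumerate}
By (a), $\kbar\leq\omega_1^W$. By (b), every countable ordinal of $W$ is
countable in a model $M[F]$ in which $\kbar$ is uncountable. So
$\kbar=\omega_1^W$.

\medskip\noindent\textbf{The generic.}
This step is standard (compare \cite[Lemma 3.1.5]{La04}). We build increasing
$M$-generics $G_n\subseteq\Col(\omega,{<}\alpha_n)$ in $W$, with
$\alpha_n<\kbar$, starting from the trivial one. Given $G_n$, use (b) to find
$F\in W$ with $(G_n,r_n)\in M[F]$. Then $M[F]$ is a generic extension of $M[G_n]$
by a poset of size at most $\beta$, for some $M$-cardinal $\beta<\kbar$ above
$\alpha_n$ and $\kappa_n$. By (a), there is an $M[F]$-generic
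$F'\subseteq\Col(\omega,\beta)$ in $W$. By absorption, $M[F][F']=M[G_{n+1}]$ for
some $M$-generic $G_{n+1}\subseteq\Col(\omega,{<}\beta+1)$ extending $G_n$. We
have $G_{n+1}\in M_{\kbar}[F][F']\subseteq W$.

Let $G=\bigcup_nG_n$. Every maximal antichain of $\Col(\omega,{<}\kbar)$ in $M$
is contained in some $\Col(\omega,{<}\alpha_n)$, so $G$ is $M$-generic. By (a)
and the construction,
\begin{equation}\label{eq:HC}
\bigcup_{\alpha<\kbar}M_{\kbar}[G\rest\alpha]=\HC^W.
\end{equation}
In particular, $\bR^*=\bR_W$.

Suppose now that $(T,U)$ is ${<}\kbar$-complementing on some $\xi<\kbar$ in $M$,
and that $e\colon\omega^{<\omega}\to\xi$ is in $W$. For $x\in\bR_W$, the sequence
$e_x$ lies in some $M[G\rest\alpha]$ by \eqref{eq:HC}, and hence in
$p[T]\cup p[U]$. So Lemma \ref{lem:trees}\eqref{it:push} gives
\begin{equation}\label{eq:transfer}
\{x\in\bR_W\mid e_x\in p[T]\}
=\{x\in\bR_W\mid(\sigma\circ e)_x\in p[\sigma(T)]\}.
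\end{equation}
Both inclusions between $\Gamma^\infty_W$ and $\Hom^*$ follow from this equation.

\medskip\noindent\textbf{Every set in $\Gamma^\infty_W$ is in $\Hom^*$.}
Let $\xi'$, $B$ and $e'$ witness that $a_{n+1}$ catches $A_n$. Let $(T,U)$
witness in $M$ that $\sigma^{-1}(B)$ is ${<}\kbar$-uB, and put
$e=\sigma^{-1}\circ e'$. By (a), $e\in\HC^W$, so $e$ lies in some
$M[G\rest\alpha]$. The right side of \eqref{eq:transfer} is $A_n$. The left side
is in $\Hom^*$, as witnessed by the pullback of $(T,U)$ along $x\mapsto e_x$ in
$M[G\rest\alpha]$.

\medskip\noindent\textbf{Every set in $\Hom^*$ is in $\Gamma^\infty_W$.}
Let $A$ be a ${<}\kbar$-uB set of reals in $M[G\rest\alpha]$. Since $\kbar$ is
supercompact in that model, $A$ is universally Baire there. Apply Lemma
\ref{lem:support} over $M$, with $\gamma=\kbar$, to get a pair $(T,U)\in M$ on
some $\xi<\kbar$ and a map $e\in M[G\rest\alpha]$. By \eqref{eq:HC}, $e\in W$. By
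parts \eqref{it:unique} and \eqref{it:pull} of Lemma \ref{lem:trees}, the left
side of \eqref{eq:transfer} is $A^*$. By (a), $\sigma\circ e$ is in $W$, and
hence in $N[H]$. The pair $(\sigma(T),\sigma(U))$ is ${<}\eta$-complementing in
$N$, so the right side is ${<}\eta$-uB in $N[H]$. By \eqref{eq:ub},
$A^*\in\Gamma^\infty_W$.

\medskip\noindent\textbf{The ultrapowers.}
Let $M^n$ be the collapse of $\cH(a_n)$, and let $j_n\colon V\to M^n$ be induced
by $i$. Then $j_n(\kappa)=\kappa_n$, and $M$ is the direct limit of
$V\to M^0\to M^1\to\cdots$. The first map has critical point $\kappa$, since
$V_\kappa\cup\{\bP\}\subseteq a_0$. The map $M^n\to M^{n+1}$ has critical point
$\kappa_n$, since $a_{n+1}$ end-extends $a_n$. Every element of $M^n$ has the
form $j_n(f)(s)$ with $s$ of rank less than $\kappa_n$. So each map is the
ultrapower map by the extender derived from it.
\end{proof}

\section{An application to $\Sealing$}\label{sec:sealing}

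As in \cite{ST21} and \cite{MS}, $\Sealing$ follows by comparing sharps. Here the
comparison takes place in the single model $N$.

\begin{proof}[Proof of Theorem \ref{thm:sealing}]
Let $V[g]\subseteq W=V[H]\subseteq W'=W[h']$ be generic extensions. Clause (1) of
Definition \ref{def:sealing} follows from Theorems \ref{thm:main} and
\ref{thm:dmt}, since $j(\kappa)$ is supercompact in $M$.

For clause (2), choose $\nu$, $\lambda$ and $i$ as in Section \ref{sec:step} so
that they work for both $W$ and $W'$. All the sharps below exist because there is
a proper class of measurable cardinals, and sharps are absolute between inner
models that have them. Let $A\in\Gamma^\infty_W$, and let $t(A)$ be the set of
formulas that $(\Gamma^\infty_W,\bR_W)^\#$ declares true of $A$ and the
indiscernibles. Since $A$ is caught by a base, it is ${<}\eta$-uB in $N[H]$. Let
$t^*(A)$ be the corresponding set of formulas for $A^*$ and $(\Hom^*,\bR^*)^\#$
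in a derived model of $N[H]$ at $\eta$. By homogeneity, $t^*(A)$ is definable in
$N[H]$ from $A$ and $\eta$.

We claim that $t(A)=t^*(A)$. Run the proof of Theorem \ref{thm:main} with
$a_0=X\cap N_\eta$ for a hull $X$ containing $A$. Let $\bar H$ be the collapse of
$H$. Then $\sigma$ lifts to $\sigma^+\colon M[\bar H]\to N[H]$, and
$A=\sigma^+(\bar A)$ for some $\bar A$. By \eqref{eq:HC} and absorption, $M[G]$
is a $\Col(\omega,{<}\kbar)$-extension of $M[\bar H]$ with the same $\bR^*$ and
$\Hom^*$. By Lemma \ref{lem:trees}\eqref{it:push}, $\bar A^*=A$. So $t(A)$ equals
$t^*(\bar A)$ as computed in $M[\bar H]$ at $\kbar$, and $\sigma^+$ sends this to
$t^*(A)$.

In the same way, $t(A_{W'})$ equals $t^*(A_{W'})$ as computed in $N[H][h']$. By
absorption, a derived model of $N[H][h']$ at $\eta$ is also one of $N[H]$, and in
it $(A_{W'})^*=A^*$. Hence $t(A)=t(A_{W'})$. The same argument applies to finite
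tuples of sets. Every element of $L(\Gamma^\infty_W,\bR_W)$ is definable from
$\Gamma^\infty_W$, finitely many of its members, and indiscernibles. So
$A\mapsto A_{W'}$, together with the order preserving map on indiscernibles,
extends to the required embedding.
\end{proof}

\section{The size of the collapse}\label{sec:size}

\begin{proposition}\label{prop:size}
Let $\kappa$ and $W=V[g*h]$ be as in Theorem \ref{thm:main}, and let $k$ be
$W$-generic for $\Col(\omega,2^\omega)^W$.
\begin{enumerate}
\item In $W[k]$ there are $j\colon V\to M$ and an $M$-generic $G$ with
$j(\kappa)=\omega_1^W$ and $L(\Gamma^\infty_W,\bR_W)=L(\Hom^*,\bR^*)^{M[G]}$ if
and only if $W\models|\Gamma^\infty|=2^\omega$.
\item This equality holds if $h$ is generic for a proper poset, for
$\Col(\omega,{<}\chi)$ with $\chi$ inaccessible in $V[g]$, or for
$\Col(\omega,\chi)$ with $\chi^\omega=\chi\geq2^\kappa$ in $V$.
\end{enumerate}
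\end{proposition}

\begin{proof}
(1) If the equality holds, Theorem \ref{thm:main} applies. Conversely, let $j$
and $G$ be given. By Theorem \ref{thm:dmt}, $\bR^*=\bR_W$ and
$\Gamma^\infty_W\subseteq\Hom^*$. A set $A^*\in\Hom^*$ is determined by an
$\alpha<j(\kappa)$ and the set of reals $A\in M[G\rest\alpha]$, and the pair
$(\alpha,A)$ is coded by a real in $\bR^*$. So $\Gamma^\infty_W$ is countable in
$W[k]$. Since $k$ preserves $(2^\omega)^+$, the equality follows.

(2) In the three cases let $\delta$ be $(2^\kappa)^+$, $\chi$ and $\chi^+$
respectively, computed in $V$. Then every countable set of ordinals in $W$ is
covered by a set in $V$ of size less than $\delta$, and
$\mathcal B=\bigcup_{\xi<\delta}\wp(\xi^\omega)^V$ has size at most $2^\omega$ in
$W$. Given $A\in\Gamma^\infty_W$, take $(T,U)$ and $e$ from Lemma
\ref{lem:support} with $\gamma>\nu$. Restricting to a set that covers $\rng(e)$
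and reindexing, we may assume that the pair is on some $\xi<\delta$. By Lemma
\ref{lem:trees}\eqref{it:unique}, $A$ is determined by $\xi$, the set
$p[T]^V\in\mathcal B$ and the map $e\colon\omega^{<\omega}\to\xi$. In $W$ there
are at most $2^\omega$ such triples.
\end{proof}

\begin{question}
Under the hypotheses of Theorem \ref{thm:main}, does $|\Gamma^\infty|=2^\omega$
hold in $V[g*h]$ for every $h$?
\end{question}

\end{document}
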